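\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\HE}{\mathcal{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Discrete uniformization with intersecting\\ and imaginary vertex-circles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the prescribed cone-angle problem for piecewise euclidean surfaces
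decorated with circles which may intersect or have imaginary radii. The
uniqueness question is settled for all decorations that admit a weighted
Delaunay triangulation. For intersection angles up to $\pi/2$ we characterize
the realizable cone-angles by explicit linear inequalities, provided that a
conformally invariant angle at each imaginary vertex lies in
$(0,\pi]\cup\{2\pi\}$. Both ranges are sharp: beyond them the realizable
cone-angles need not form a convex set. The result contains the uniformization
theorem of Bobenko and Lutz and the euclidean circle pattern theorem of
Thurston. The solutions maximize a concave functional.
\end{abstract}

\section{Introduction}

Discrete conformal geometry has two basic existence theorems. The first goes
back to \textsc{W.~Thurston} \cite{Th,CL}. It treats patterns of circles with a
fixed triangulation and fixed intersection angles in $[0,\pi/2]$, and it
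describes their cone-angles by one linear inequality for each set of vertices.
The second is due to \textsc{X.~Gu}, \textsc{F.~Luo}, \textsc{J.~Sun} and
\textsc{T.~Wu} \cite{GLSW}. It treats the vertex scaling \cite{Luo,BPS} of
piecewise euclidean (PE) metrics. There the triangulation is kept Delaunay by
flips, and no inequalities appear.

Let $S$ be a closed connected oriented surface of genus $g$ with a PE-metric
and vertex set $V$. A \emph{decoration} assigns a circle of radius $r_i$ to each
$i\in V$. On a triangulation with edge-lengths $\ell_{ij}$, logarithmic scale
factors $u\in\RR^V$ act by
\begin{equation}\label{eq:change}
 \tilde r_i^2=\ee^{2u_i}r_i^2,\qquad
 \tilde\ell_{ij}^2-\tilde r_i^2-\tilde r_j^2
 =\ee^{u_i+u_j}\big(\ell_{ij}^2-r_i^2-r_j^2\big).
\end{equation}
Such changes, applied to weighted Delaunay triangulations, generate
\emph{discrete conformal equivalence} (Def.~\ref{def:dce}). We call
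$\Theta\in\RR_{>0}^V$ \emph{realizable} if it is the vector of cone-angles of an
equivalent decorated metric. Write $\Theta(A)=\sum_{i\in A}\Theta_i$.
\textsc{A.~Bobenko} and \textsc{C.~Lutz} \cite[Thm.~1.1]{BL} considered
\emph{hyperideal} decorations, that is, disjoint circles with $r_i\ge0$. They
proved that the Gau{\ss}--Bonnet condition
\begin{equation}\label{eq:GB}
 \Theta(V)=2\pi\,(2g-2+|V|)
\end{equation}
characterizes realizability, and that the realization is unique up to scale
and maximizes a concave functional. They also proposed to allow $r_i^2<0$. For
this case they expected \eqref{eq:GB} to be insufficient and asked which
cone-angles are realizable.

In this article the $r_i^2$ are arbitrary real numbers. We call a vertex
\emph{real}, \emph{ideal} or \emph{imaginary} if $r_i^2$ is positive, zero or
negative. Since the equivalence is defined through weighted Delaunay
triangulations, every decorated metric is understood to possess one. The
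decoration is \emph{non-obtuse} if its edges satisfy
\begin{equation}\label{eq:nonobtuse}
 r_i^2+r_j^2\le\ell_{ij}^2,
\end{equation}
with equality only between real vertices. Thus real circles may be disjoint,
touch, or intersect at an angle of at most $\pi/2$. This is the full range of
non-negative inversive distances of \textsc{P.~Bowers} and
\textsc{K.~Stephenson} \cite{BS}. Between non-real vertices the condition is
void.

A non-obtuse decoration has the following discrete conformal invariants
(Secs.~\ref{sec:contact} and~\ref{sec:imaginary}). An edge $e=ij$ between real
vertices is a \emph{contact edge} if $\ell_{ij}\le r_i+r_j$. It carries the
angle $\Phi_e\in[0,\pi/2]$ given by
$\ell_{ij}^2=r_i^2+r_j^2+2r_ir_j\cos\Phi_e$. The contact edges cut
$S\setminus V$ into \emph{regions}. A region $R$ consists of $n_R$ triangles,
and we denote the set of their vertices by $V_R$. An imaginary vertex $i$ lies
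inside the face-circles of its triangles. Regarding their disks as Klein models
of the hyperbolic plane, we obtain a total \emph{hyperbolic angle} $\beta_i>0$
at $i$. We put $\beta_i=0$ at all other vertices. For $A\subset V$ define
\begin{equation}\label{eq:b}
 b(A)=\sum_R b_R(A),\qquad
 b_R(A)=\begin{cases}
  \pi n_R&\text{if }V_R\subset A,\\
  \sum_{i\in A\cap V_R}\beta_i+\sum_e\Phi_e&\text{otherwise.}
 \end{cases}
\end{equation}
The last sum runs over the sides $e$ of $R$ with both endpoints in $A$. A
contact edge with $R$ on both sides counts twice. Our main result is the
following.

\begin{theorem}\label{thm:main}
Consider a PE-metric with a non-obtuse decoration, and let
$\Theta\in\RR_{>0}^V$ satisfy \eqref{eq:GB}.
\begin{enumerate}
\item\emph{(existence)} $\Theta$ is realizable if
\begin{align}
 \beta_i&\le\min\{\Theta_i,2\pi\}
  &&\text{for all imaginary }i,\label{eq:local}\\
 b(A)&<\Theta(A)
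  &&\text{for all $A\subsetneq V$ containing a real or ideal vertex.}
  \label{eq:global}
\end{align}
These conditions are also necessary if at each imaginary vertex at least one of
$\beta_i$, $\Theta_i$ lies in $\Lambda:=(0,\pi]\cup\{2\pi\}$.
\item\emph{(uniqueness)} Up to scale, $\Theta$ has at most one realization.
\item\emph{(variational principle)} The heights $h=-u$ of the equivalent metrics
form a closed convex set $\mathcal P\subset\RR^V$, which is all of $\RR^V$ if no
vertex is imaginary. Every realization maximizes a concave functional
$\HE_\Theta$ on $\mathcal P$. If \eqref{eq:local} holds, then every maximum
point is a realization.
\end{enumerate}
\end{theorem}

For hyperideal decorations $b$ vanishes on proper subsets, and we recover
\cite[Thm.~1.1]{BL}. If all edges are contact edges, then \eqref{eq:global} is
\textsc{Thurston}'s system of inequalities. If there are no contact edges, then
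\eqref{eq:global} follows from \eqref{eq:local}. If, in addition,
$\beta_i\in\Lambda$ at all imaginary vertices, then the realizable cone-angles
form exactly the simplex given by \eqref{eq:GB} and $\Theta_i\ge\beta_i$. We
will also see that $\Theta_i\ge\min\{\beta_i,\pi\}$ is always necessary
(Lem.~\ref{lem:link}). So \eqref{eq:GB} is never sufficient if $|V|\ge2$ and some
vertex is imaginary. Since $2\pi\in\Lambda$, uniformization by flat metrics
needs no hypothesis on the $\beta_i$.

\begin{corollary}[discrete uniformization of tori]
A PE-torus with a non-obtuse decoration is discretely conformally equivalent to
a flat decorated torus if and only if all $\beta_i\le2\pi$ and $b(A)<2\pi|A|$
for all $A$ as in \eqref{eq:global}. The flat torus is unique up to scale.
\end{corollary}

One would like to drop the remaining hypotheses. For uniqueness this can be
done, apart from one degenerate situation which we determine exactly.

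\begin{theorem}[uniqueness for arbitrary decorations]\label{thm:rigid}
Consider any decorated PE-metric. Let $Z$ be the union of those open weighted
Delaunay cells whose face-circle is a point. If $S\setminus Z$ is connected,
for instance if these cells are disks, then every equivalent decorated metric
with the same cone-angles has constant $u$ and agrees with the given one up to
scale. If $S\setminus Z$ is disconnected, then some non-constant $u$ preserves
all cone-angles.
\end{theorem}

For existence it cannot be done. Outside the ranges of Thm.~\ref{thm:main}, in
general no system of linear inequalities describes the realizable cone-angles.

\begin{theorem}[sharpness]\label{thm:sharp}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For every positive $\beta\notin\Lambda$ there is a decorated metric with
one imaginary vertex, of hyperbolic angle $\beta$, and otherwise ideal vertices,
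whose realizable cone-angles form a non-convex set.
\item For every $\varepsilon>0$ there is a decoration by real circles with
intersection angles below $\pi/2+\varepsilon$ whose realizable cone-angles form
a non-convex set.
\item For every $\beta>2\pi$ there are a non-obtuse decoration with
$\beta_i=\beta$ at its imaginary vertices and a non-realizable $\Theta$ which
satisfies \eqref{eq:GB}, \eqref{eq:global} and $\Theta_i>\beta_i$ for all $i$.
\end{enumerate}
\end{theorem}

Metrics with only imaginary vertices correspond to the \emph{convex polyhedral
cusps with particles} of \textsc{F.~Fillastre} and \textsc{I.~Izmestiev}
\cite{FI}. For a hyperbolic metric on the torus with cone-angles below $2\pi$,
they proved that a cusp with this boundary is determined by the curvatures
$\kappa_i$ of its particles, and that $\kappa=0$ occurs
\cite[Thms.~C and~A]{FI}. They asked which other $\kappa$ occur
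\cite[Problem~3]{FI}. We obtain a sufficient condition in general and the full
answer for cone-angles up to $\pi$.

\begin{corollary}[cusps with particles]\label{cor:cusp}
A hyperbolic torus with cone-angles $\beta_i<2\pi$ bounds a convex polyhedral
cusp with particles of curvatures $\kappa_i$ whenever $\sum\kappa_i=0$ and
$\kappa_i\le2\pi-\beta_i$ for all $i$. If all $\beta_i\le\pi$, then these
conditions are necessary.
\end{corollary}

Let us comment on further related work. The hyperideal case with positive radii
was also treated by \textsc{X.~Zhu} \cite{Zhu}, and it was carried over to
other background geometries in \cite{BL2}. For a fixed triangulation and
non-negative inversive distances, \textsc{H.~Ge} and \textsc{W.~Jiang}
\cite{GJ} found necessary inequalities of Thurston type. Rigidity on a fixed,
not necessarily Delaunay, triangulation was proved by \textsc{X.~Xu} \cite{Xu}
for $r_i^2\ge0$ under structure conditions on the triangles. Tori with only
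imaginary face-circles appear as Gauss images of cusps in \cite{FI2}. Circle
patterns with non-triangular interstices have also been parametrized by a
different invariant, the conformal structure of the interstices \cite{Zhou}.

Several of our tools are borrowed. The concave power function comes from
\cite{BI}, the lift of a triangle to a quadratic space from \cite{BL}, and the
variation of angles from \textsc{D.~Glickenstein} \cite{Gl}. Maximum principles
for a fixed triangulation can be found in \cite{LSW,LXZ}. Our proof that
$\mathcal P$ is convex, and the idea of raising the heights at reflex vertices,
follow \cite{FI}.

Two questions remain open. First, suppose that \eqref{eq:local} fails, but only
at vertices with $\beta_i,\Theta_i\notin\Lambda$. Then realizability is decided
by the concave maximization problem of Thm.~\ref{thm:main}, but we have no
explicit criterion. Second, we prove no existence theorem for obtuse
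intersection angles. For results in this direction with fixed combinatorics
see \cite{GHZ}.

\section{General decorations and discrete conformal equivalence}

\subsection{Weighted Delaunay triangulations and notation}

Triangulations are geodesic and have vertex set $V$. Loops, multiple edges and
self-folded triangles are allowed, and local formulas refer to an unfolding in
the plane. We write
\[
 w_i=r_i^2,\qquad G_{ij}=\tfrac12\big(w_i+w_j-\ell_{ij}^2\big).
\]
For a triangle $t=ijk$ with vertices $p_i,p_j,p_k\in\RR^2$ there is a unique
function $q_t(p)=|p-c_t|^2-\rho_t$ with values $w_i,w_j,w_k$ at the vertices.
The \emph{face-circle} has center $c_t$ and squared radius $\rho_t\in\RR$. For
the edge $e=ij$ let $-\rho_e$ be the minimum of $q_t$ on the line through $e$.
Let $d_{ij}^k$ be the distance from $c_t$ to this line, counted positively on
the side of $t$. Finally, put $\delta_{ij}=(c_t-p_i)\cdot(p_j-p_i)/\ell_{ij}$.
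Then
\begin{equation}\label{eq:basic}
 \rho_t=\rho_e+(d_{ij}^k)^2,\qquad
 \ell_{ij}^2\rho_e=G_{ij}^2-w_iw_j,\qquad
 \ell_{ij}\delta_{ij}=w_i-G_{ij}.
\end{equation}

Let $t'=ilj$ be the triangle on the other side of $e$, and abbreviate
$d=d_{ij}^k$, $d'=d_{ij}^l$. The edge is \emph{Delaunay} if $d+d'\ge0$, and
\emph{flat} if $d+d'=0$. A triangulation is \emph{weighted Delaunay} if all its
edges are Delaunay. In suitable coordinates $e$ lies on the $x$-axis, $t$ lies
above it, and
\begin{equation}\label{eq:coords}
 q_t=x^2+y^2-2dy-\rho_e,\qquad q_{t'}=x^2+y^2+2d'y-\rho_e .
\end{equation}
So the $q_t$ fit together to a continuous function $q$ on $S$.

\begin{lemma}[power function, cf.~\cite{BI}]\label{lem:q}
For a weighted Delaunay triangulation the following holds.
\begin{enumerate}[label=(\roman*)]
\item Along each unit-speed geodesic in $S\setminus V$, the function $q(s)-s^2$
is concave.
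\item The function $q$ and the non-flat edges do not depend on the triangulation.
\item Each triangle satisfies $\rho_t\le-\min q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (i) follows from \eqref{eq:coords}. If $\tilde q$ comes from a second
weighted Delaunay triangulation, then $q-\tilde q$ is concave on the triangles
of the latter and vanishes on $V$. So $q\ge\tilde q$, and by symmetry
$q=\tilde q$. The non-flat edges are the creases of $q$. For (iii), follow a
geodesic from $t$ which avoids $V$ and whose unfolding ends arbitrarily close to
$c_t$. Along it $q\le q_t$ by (i).
\end{proof}

The \emph{open weighted Delaunay cells} are the components of the complement of
$V$ and the non-flat edges. They need not be disks.

\subsection{Discrete conformal equivalence}

Let $Q_t(p,z)=|p-zc_t|^2-\rho_tz^2$ be the homogenization of $q_t$, and let
$\ip\cdot\cdot$ be its bilinear form on $\RR^3$. The vectors $v_i=(p_i,1)$ span a
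cone $\hat t$ and satisfy $\ip{v_i}{v_i}=w_i$, $\ip{v_i}{v_j}=G_{ij}$. Their Gram
determinant is
\begin{equation}\label{eq:det}
 -4\rho_t\operatorname{area}(t)^2 .
\end{equation}
Let $J_t=\{Q_t\le0,\ z>0\}$ be the cone over the closed face-disk. It is empty
if $\rho_t<0$. We call a linear function $f$ \emph{admissible} for $t$ if it is
positive on $\hat t$ and on $J_t$. This is an open convex condition. It implies
that $Q_t$ is positive definite on $\ker f$. So $\hat t\cap\{f=1\}$ is a
euclidean triangle, decorated by the values of $Q_t$. Its lengths and radii are
given by \eqref{eq:change} with $\ee^{-u_i}=f_i:=f(v_i)$, and it has the same
$\hat t$, $Q_t$ and $J_t$. A \emph{conformal change} of a triangulated decorated
surface is given by some $f\in\RR_{>0}^V$ which is admissible for all triangles.

\begin{definition}[discrete conformal equivalence]\label{def:dce}
Two decorated metrics are \emph{discretely conformally equivalent} if they are
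joined by a finite chain of the following steps: a conformal change on a
triangulation which is weighted Delaunay before and after the change, or the
passage to another weighted Delaunay triangulation of the same decorated metric.
The scale factors $u$ of the chain are the sums of those of its steps.
\end{definition}

\begin{remark}\label{rem:automatic}
The triangle inequalities for the lengths \eqref{eq:change} say that $f$ has no
zero on $J_t$. Admissibility only fixes its sign there, so that the old triangle
can be deformed into the new one. If all $G_{ij}\le0$, this is automatic: then
$Q_t(\sum|x_i|v_i)\le Q_t(\sum x_iv_i)$, so a non-empty $J_t$ meets $\hat t$. In
particular, our definition agrees with that of \cite{BL} for hyperideal
decorations.
\end{remark}

\begin{lemma}[variation of angles, \cite{Gl}]
Under conformal changes the angle at the corner $i$ of $ijk$ varies by
\begin{equation}\label{eq:var}
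 \dd\theta^i_{jk}=\frac{d_{ij}^k}{\ell_{ij}}\,\dd(u_j-u_i)
 +\frac{d_{ik}^j}{\ell_{ik}}\,\dd(u_k-u_i).
\end{equation}
\end{lemma}
\begin{proof}
We have
$\partial\ell_{ij}^2/\partial u_j=2(w_j-G_{ij})=2(p_j-c_t)\cdot(p_j-p_i)$, and
likewise for $\ell_{jk}$. So increasing $u_j$ moves $p_j$ with velocity
$p_j-c_t$ while $p_i,p_k$ rest. This gives the coefficient of $\dd u_j$. The
others follow by symmetry and scale invariance.
\end{proof}

\subsection{The flat structure of a discrete conformal class}

Consider two adjacent decorated triangles as in \eqref{eq:coords}. We call $e$ a
\emph{hinge} if $\rho_e+s^2$ has no zero $s$ in the closed interval with
endpoints $-d'$ and $d$. Otherwise we call $e$ a \emph{wall} if $d+d'\ne0$, and
a \emph{null edge} if $d+d'=0$. At a hinge $\rho_t\rho_{t'}>0$. The null edges
are the flat edges with $\rho_t=\rho_{t'}=0$.

\begin{lemma}[hinges and walls]\label{lem:hinge}
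\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Conformal changes preserve the three types of edges, and the sign of
$d+d'$ at a wall.
\item At a hinge there is a unique linear isometry
$\iota\colon(\RR^3,Q_{t'})\to(\RR^3,Q_t)$ which fixes $v_i,v_j$ and puts
$\hat t'$ and $\hat t$ on opposite sides of their span. It maps $J_{t'}$ to
$J_t$.
\item On $\hat t\cup\iota(\hat t')$ the coordinates $z$ of the two cones form the
function $z+c\min\{y,0\}$, where $c$ has the sign of $\rho_t\,(d+d')$.
\end{enumerate}
\end{lemma}
\begin{proof}
Interpolate linearly between $z$ and an admissible $f$. By \eqref{eq:basic} and
\eqref{eq:det}, the signs of $\rho_e$, $\rho_e+d^2$ and $\rho_e+d'^2$ do not
change. So each of $d$ and $-d'$ either stays at one root of $\rho_e+s^2$, or
stays in one component of the complement of the roots. This proves (i).

By \eqref{eq:coords}, the map $\iota(x,y,z)=(x,ay,z-ky)$ is an isometry if
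$k\rho_e=ad+d'$ and $a^2+2adk-\rho_ek^2=1$. These equations are solved by
\[
 a=\sqrt{\rho_{t'}/\rho_t},\qquad
 k=\operatorname{sgn}(\rho_t)\sqrt{|\rho_{t'}|}
   \int_{-d'}^{d}|\rho_e+s^2|^{-3/2}\,\dd s .
\]
Indeed, $k=(ad+d')/\rho_e$ if $\rho_e\ne0$. If $\rho_e=0$, then $ad=-d'$ and
$k=(1-a^2)/(2ad)$. A non-trivial isometry of a non-degenerate form which fixes a
plane pointwise is a reflection, so $\iota$ is unique. Moving $-d'$ to $d$
deforms $\iota$ into the identity, whence $\iota(J_{t'})=J_t$. Item (iii) holds
with $c=k/a$.
\end{proof}

Now fix a decorated metric. The cones over its weighted Delaunay triangles form
the space $\hat S=S\times\RR_{>0}$, which carries the function $Q=z^2q$. Each
step in Def.~\ref{def:dce} either replaces one cross-section of $\hat S$ by
another or retriangulates it. So a chain of steps presents its final metric as
the level set $\{f=1\}$ of a continuous homogeneous function $f>0$ on $\hat S$,
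with $f_i=\ee^{-u_i}$. We call $f$ a \emph{member} of the class. A
\emph{triangulation of $f$} is a weighted Delaunay triangulation of this metric.

Let $U^\pm\subset S$ be the union of the open triangles with $\pm\rho_t>0$ and the
hinges between them. Then $S$ is the disjoint union of $U^+$, $U^-$, $Z$, the
walls and $V$. The maps $\iota$ give the cones over $U^+$ and $U^-$ a \emph{flat
structure}, modelled on time-oriented Minkowski space and on euclidean $3$-space,
respectively.

\begin{proposition}[invariance of the flat structure]\label{prop:flat}
All members define the same decomposition of $S$ and the same flat structures.
Every member is locally concave over $U^+$, locally convex over $U^-$, and linear
over the walls.
\end{proposition}
\begin{proof}
A conformal change preserves $\hat t$, $Q_t$, $J_t$ and the types of the edges,
hence also the maps $\iota$. At a flat hinge $\iota$ is the identity. So by
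Lem.~\ref{lem:q}~(ii) nothing depends on the choice of triangulation. The last
claim follows from Lem.~\ref{lem:hinge}~(iii).
\end{proof}

\begin{lemma}[non-convex quadrilaterals]\label{lem:quad}
Let $ij\subset U^\pm$ be a hinge in a triangulation of some member. Suppose that
in the flat structure $v_i=a_jv_j+a_kv_k+a_lv_l$ with $a_j\ge0$ and $a_k,a_l>0$.
Then every member $f$ satisfies $\pm(f_i-a_jf_j-a_kf_k-a_lf_l)\ge0$.
\end{lemma}
\begin{proof}
Put $Y=a_jv_j+a_lv_l$. The function $\pm f$ is concave and homogeneous, hence
superadditive, on the cone spanned by $v_k,v_j,Y$, which lies in
$\hat t\cup\hat t'$. The same holds on $\hat t'$. Apply this first to
$v_i=a_kv_k+Y$ and then to $Y$.
\end{proof}

\section{The maximum principle and uniqueness}

The decoration is still arbitrary. Let $f,\tilde f$ be members with
triangulations $\T,\tilde\T$ and cone-angles $\theta,\tilde\theta$. By a
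\emph{piece} we mean a closed triangle of $\T$ with $\rho_t>0$, a closed triangle
of $\tilde\T$ with $\rho_t<0$, or a closed wall. The pieces and $V$ cover
$S\setminus Z$. By Prop.~\ref{prop:flat}, $\tilde f-f$ is concave over each piece.

\begin{proposition}[maximum principle]\label{prop:max}
Suppose that $f\le\tilde f$ on $V$. Then $f\le\tilde f$ over $S\setminus Z$. If
$f_i=\tilde f_i$, then $\tilde\theta_i\le\theta_i$. If moreover
$\tilde\theta_i=\theta_i$, then a ray from $i$ in $S\setminus Z$ on which
$\tilde f>f$ near $i$ is neither a wall nor a crease of $f$ or $\tilde f$.
\end{proposition}
\begin{proof}
The first claim follows from concavity over the pieces. Put
$f_s=(1-s)f+s\tilde f$ for $0\le s\le1$. The non-null edges of $\T$ and
$\tilde\T$ cut a small neighbourhood of $i$ into sectors. We call their sides
\emph{rays}. If there is no ray, then $\theta_i$ is constant along every chain by
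\eqref{eq:var}, and we are done.

Over a sector in $U^\pm$ both $f$ and $\tilde f$ are linear and admissible. Hence
so is $f_s$. It cuts out a family of small decorated triangles, to which
\eqref{eq:var} applies.

A sector in $Z$ is bounded by two walls $ij$ and $ik$. Follow its angle along a
chain from $f$ to $\tilde f$. In the sum of the formulas \eqref{eq:var} the null
edges cancel, and only the terms of the two walls remain. There
$d=\pm\sqrt{-\rho_e}$ with a fixed sign, so $d/\ell_{ij}$ is a function of
$u_j-u_i$ alone, and similarly for $ik$. Therefore we may integrate these two
terms along $f_s$ instead of along the chain.

Adding up all sectors gives
\[
 \tilde\theta_i-\theta_i
 =-\int_0^1\sum_{\text{rays }a}\big(d_a(s)+d_a'(s)\big)\,\sigma_a(s)\,\dd s,
\]
where $\sigma_a(s)\ge0$ is the slope of $\tilde f-f$ along the ray $a$ in the
level set $\{f_s=1\}$. At a wall $d_a+d'_a>0$ for all $s$, by the proof of
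Lem.~\ref{lem:hinge}~(i). A ray in $U^\pm$ is a hinge for all $s$, and $\pm f_s$
is concave across it. So $d_a+d'_a\ge0$ by Lem.~\ref{lem:hinge}~(iii). Equality
for $0<s<1$ holds only if neither $f$ nor $\tilde f$ has a crease there. The
remaining claims follow.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:rigid}]
Let $\theta=\tilde\theta$. Rescale so that $f\le\tilde f$ on $V$, with equality
exactly on a non-empty set $A$. We claim that $f=\tilde f$ over each piece with a
vertex in $A$. For walls this is contained in Prop.~\ref{prop:max}.

Call a triangle of $\T$ with $\rho_t>0$ \emph{bad} if it violates the claim. By
concavity, $\tilde f>f$ in its interior. Work in the metric of $f$, and among the
vertices in $A$ of bad triangles choose $i$ with maximal $w_i$. Starting in a bad
corner, turn about $i$ in both directions as long as $\tilde f>f$ near $i$. By
Prop.~\ref{prop:max} we cross no wall and no crease. So on the unfolded sector
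$q$ is a single quadratic function, and $\tilde f/f-1$ is a single positive
affine function which vanishes at $i$. Hence the sector has angle $\pi$, and
$\tilde f=f$ near $i$ on its sides. All triangles met by the open sector are bad.
So its sides are edges $ij$, $ik$ of bad triangles, and $j,k\in A$ by concavity.
But $q$ is strictly convex on the straight segment formed by these two edges.
Thus $w_i<\max\{w_j,w_k\}$, a contradiction. For $\rho_t<0$ the same argument
works with $\tilde\T$, the metric of $\tilde f$, and the function
$1-f/\tilde f$. This proves the claim.

Pieces which meet share a vertex. So if $S\setminus Z$ is connected, then $A=V$
and $f=\tilde f$ over $S\setminus Z$. It remains to compare the two metrics on
$Z$. There $Q=|p|^2$ in coordinates centered at the face-circle. In such
coordinates the projection from $\{f=1\}$ to $\{\tilde f=1\}$ reads
$p\mapsto p/F(p)$, where $F=\tilde f/f$ equals $1$ on $\partial Z$. It maps each
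maximal flow line of the radial vector field $p$ onto a maximal flow line, and it
preserves $|p|$ at both ends. So we may follow it by the radial flow for the time
$\log F$. This deforms it into a homeomorphism which is the identity in
coordinates, that is, into an isometry.

If $S\setminus Z$ is disconnected, let $u$ be a small constant on the vertices of
one component and zero elsewhere. The two triangles at a hinge undergo the same
similarity. So the triangulation stays weighted Delaunay by
Lem.~\ref{lem:hinge}~(i). Only null edges have $u_i\ne u_j$, and \eqref{eq:var}
shows that the cone-angles do not change.
\end{proof}

\section{Non-obtuse decorations and the prescribed cone-angle problem}

In this section the decoration is non-obtuse. That is, $G_{ij}\le0$ on all edges,
and $G_{ij}<0$ unless both endpoints are real.

\subsection{Contact edges and regions}\label{sec:contact}

This property is shared by all triangulations of all members. It is clearly
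preserved by \eqref{eq:change}. To see that it survives a change of
triangulation, consider a geodesic arc from a real vertex $i$ to a vertex $j$
which is not an edge. Along it $\frac12(w_i+q(s)-s^2)$ is concave by
Lem.~\ref{lem:q}. In the first triangle this function equals $\ip{v_i}{\cdot}$.
So it starts at $w_i>0$ and is $\le0$ on the opposite side. Hence its final value
$G_{ij}$ is negative.

By \eqref{eq:basic}, the contact edges are the edges with $\rho_e\le0$. Here we
use that $-G_{ij}>\frac12(|w_i|+|w_j|)$ between non-real vertices. So every other
edge is a hinge in $U^+$. As in Remark~\ref{rem:automatic}, it contains points
with $q<0$.

\begin{lemma}[contact edges are Delaunay]\label{lem:contact}
Let $e=ij$ be a contact edge of a triangle $ijk$ with a non-obtuse decoration.
Then $d_{ij}^k\ge0$. Equality implies $\Phi_e=0$ and $G_{ik}=G_{jk}=0$.
\end{lemma}
\begin{proof}
Since $\delta_{ij},\delta_{ji}>0$, the origin in \eqref{eq:coords} is an interior
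point of $e$. So $X=(0,0,1)$ is a positive combination of $v_i$ and $v_j$. If
$y_k>0$ is the ordinate of $p_k$, then $y_kd_{ij}^k=-\rho_e-\ip{X}{v_k}$. Both
terms on the right are non-negative.
\end{proof}

Hence a flat contact edge is a diagonal of a quadrilateral cell whose four sides
have $\Phi=\pi/2$. The diagonals of this cell are perpendicular, have $\Phi=0$,
and cross at distance $r_i$ from each corner $i$. Neither conformal changes nor
\eqref{eq:b} depend on which diagonal is used, so we fix one once and for all.
With this convention all triangulations of all members have the same contact
edges, with the same angles $\Phi_e$. The cells in $Z$ are triangles or such
quadrilaterals, so $S\setminus Z$ is connected. By Prop.~\ref{prop:max}, a member
is determined by its values on $V$. We can thus regard the class as a set
$\C\subset\RR_{>0}^V$, and we put $\mathcal P=\{h:\ee^h\in\C\}$.

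If $\delta_{ij},\delta_{ik}>0$, then splitting the corner along $c_t-p_i$ gives
\begin{equation}\label{eq:arctan}
 \theta^i_{jk}=\arctan\frac{d_{ij}^k}{\delta_{ij}}
 +\arctan\frac{d_{ik}^j}{\delta_{ik}} .
\end{equation}

\begin{remark}
Suppose that all $r_i\ge0$ and that the non-obtuseness condition holds for all
geodesic arcs between vertices. Then a weighted Delaunay triangulation exists
automatically. Indeed, all $\delta_{ij}>0$, so by \eqref{eq:arctan} a
non-Delaunay edge separates two distinct triangles which form a strictly convex
quadrilateral. Flipping it increases $q$. As $q=\frac12(w_i+w_j)-\frac14\ell_{ij}^2$
at the midpoint of an edge, the edge-lengths stay bounded. So the flip algorithm
terminates, as in \cite{BI}.
\end{remark}

We call a region \emph{trivial} if it is a single triangle bounded by contact
edges. A non-trivial region $R$ lies in $U^+$. The vectors with $Q=-1$ over $R$
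and over its imaginary vertices form a hyperbolic surface $\Sigma_R$ with
cone-angles $\beta_i$. It is connected, since it meets each triangle in a convex
set and meets each non-contact edge. By Prop.~\ref{prop:flat} it is an invariant
of the class. For hyperideal decorations it is the fundamental discrete conformal
invariant of \cite{BL}. On each of its triangles a member has the form
$-\ip{\cdot}{N}$ with $N$ timelike. So it is a multiple of $\cosh$ of the
distance to a point. Consequently,
\begin{equation}\label{eq:harnack}
 \log f\text{ is $1$-Lipschitz on $\Sigma_R$ for every member $f$.}
\end{equation}

\subsection{The two angles at an imaginary vertex}\label{sec:imaginary}

Let $i$ be an imaginary vertex of a member $f$, scaled so that $w_i=-1$. Write
$\theta=\theta_i$ and $\beta=\beta_i$. Unfold the corners at $i$, with polar angle
$\vartheta\in\RR$, and put $\xi=(\cos\vartheta,\sin\vartheta)$ and
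$\delta(\vartheta)=(c_t-p_i)\cdot\xi$. This function has period $\theta$ and is
sinusoidal on each corner. At an edge its derivative jumps by $d+d'$, so
$\delta''+\delta\ge0$. We call $i$ \emph{reflex} if $\delta$ is sinusoidal on an
interval of length $\pi$.

The projection of $(\xi,0)$ to $v_i^\perp$ is $(\xi,0)-\delta v_i$, and it has
squared norm $1+\delta^2$. So the hyperbolic angle $\varphi$ at $i$ is the
arc-length of the spherical polygon
\[
 \gamma(\vartheta)=\frac{(\cos\vartheta,\sin\vartheta,\delta)}{\sqrt{1+\delta^2}} .
\]
Its third coordinate $\zeta$ is the derivative of $-\log f$ on $\Sigma_R$ in the
corresponding direction. As a function of $\varphi$ it has period $\beta$ and
satisfies $\ddot\zeta+\zeta\ge0$, since $\dot\zeta$ increases with $\delta'$ for
fixed $\delta$.

\begin{lemma}[comparison of the two angles]\label{lem:link}
Let $n(x,y)=\sqrt{1-x^2-y^2}$, and let $\dot\zeta_-\le\dot\zeta_+$ be the
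one-sided derivatives of $\zeta$ at an edge. Then
\begin{equation}\label{eq:link}
 \theta-\beta=\sum_{\text{edges at }i}\ \int_{\dot\zeta_-}^{\dot\zeta_+}
 \frac{\zeta\,\dd y}{n(\zeta,y)\,(1+n(\zeta,y))}.
\end{equation}
\begin{enumerate}[label=(\roman*)]
\item If $\theta\le\pi$ or $\beta\le\pi$, then $\zeta\ge0$.
\item If $\theta\in\Lambda$ or $\beta\in\Lambda$, then $\beta\le\min\{\theta,2\pi\}$.
\item If $i$ is reflex and $\beta\le2\pi$, then $\theta\le\beta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $L(x,y)$ be the primitive of $x/(n(1+n))$ with respect to $y$ which vanishes
for $y=0$. For $x\neq0$ it equals $\arctan\frac{y}{xn}-\arctan\frac yx$. On a
corner $\gamma$ follows a great circle. So $\zeta=\zeta_0\cos(\varphi-\varphi_0)$
and $\tan(\vartheta-\vartheta_0)=\tan(\varphi-\varphi_0)/\sqrt{1-\zeta_0^2}$.
Hence $\dd L(\zeta,\dot\zeta)=\dd\varphi-\dd\vartheta$ there. Adding the jumps of
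$L$ over one period gives \eqref{eq:link}.

(i) For $\theta\le\pi$, integration by parts and periodicity give
\[
 (2-2\cos\theta)\,\delta(\vartheta)
 =\int_{-\theta}^{\theta}\sin(\theta-|s|)\,(\delta''+\delta)(\vartheta+s)\,\dd s
 \ge0 .
\]
For $\beta\le\pi$ the same computation applies to $\zeta(\varphi)$.

(ii) It suffices to show $\beta\le\theta$. If one of the angles is at most $\pi$,
use (i) and \eqref{eq:link}. If $\theta=2\pi$, then $\gamma$ is a closed convex
spherical polygon, so its length is at most $2\pi$. If $\beta=2\pi$, then $\zeta$
is the support function of a possibly degenerate convex polygon $P$ in the open
unit disk. By Stokes' theorem the right-hand side of \eqref{eq:link} is
\[
 \int_{\partial P}\frac{x\,\dd y-y\,\dd x}{n(1+n)}=\int_Pn^{-3}\,\dd x\,\dd y\ge0 .
\]

(iii) We may assume that $\gamma|_{[0,\pi]}$ is half of a great circle. If
$\theta<\pi$, then there are no jumps and $\theta=\beta$. If
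$\pi\le\theta\le2\pi$, then
\[
 \gamma(\pi)\cdot\gamma(\theta)
 =\big(1-\zeta(0)^2\big)\cos(\theta-\pi)-\zeta(0)^2\le\cos(\theta-\pi),
\]
so $\beta-\pi\ge\theta-\pi$. Finally, suppose that $\theta>2\pi$. The arc
$\gamma|_{[2\pi,\theta]}$ is longer than the difference of the latitudes of its
ends. This difference is the distance from $\gamma(2\pi)$ to $\gamma(0)$. So
$\beta-\pi$ exceeds the distance $\pi$ from $\gamma(\pi)$ to $\gamma(0)$, which
contradicts $\beta\le2\pi$.
\end{proof}

\subsection{The space of heights}

Let $\mathfrak T$ be the set of all triangulations of all members. The next lemma
extends the finiteness theorems of \textsc{H.~Akiyoshi} \cite{Ak} and
\textsc{C.~Lutz} \cite{Lutz} to our setting.

\begin{lemma}[finiteness]\label{lem:finite}
The set $\mathfrak T$ is finite.
\end{lemma}
\begin{proof}
We show that only finitely many edges occur in a non-trivial region $R$. The
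\emph{cap} of a real vertex $i$ is the union of the straight segments from $i$
along which $\ip{\cdot}{v_i}>0$. It depends only on the flat structure. In any
$\T\in\mathfrak T$ such a segment stays in its first triangle and misses the
opposite side, where $\ip{\cdot}{v_i}\le0$. So an edge which enters a cap runs
straight to its vertex, and it crosses the hyperbolic line $v_i^\perp$
orthogonally.

The part of a triangle outside the caps consists of the $X=\sum x_iv_i$ with
$x_i\ge0$ and $\ip{X}{v_i}\le0$ at all three corners. Here
$Q(X)=\sum x_i\ip X{v_i}\le0$. If $Q(X)=0$, then the $v_i$ with $x_i>0$ have a
singular Gram matrix. So $X$ is an ideal vertex or the point of tangency on a
contact edge with $\Phi_e=0$. Thus the complement of the caps in $\Sigma_R$ is
compact up to finitely many ends. At an ideal vertex the end is a complete cusp.
At a point of tangency it is a strip $\{0\le x\le1,\ y\ge y_0\}$ in the upper
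half-plane, with a cap on either side.

An edge is simple, so if it goes deep enough into a cusp, then it runs straight
up the cusp. No edge goes deep into a strip. A vertical one would end inside a
contact edge. Any other would be a large half-circle crossing both sides of the
strip, and it cannot be orthogonal to both. Hence there is a compact set
$K\subset\Sigma_R$ such that every edge in $R$ consists of a geodesic segment in
$K$ and at most two radial end pieces in caps or cusps.

Let the segment have length $\lambda$, ends $X,X'$ and midpoint $M$. A member $f$
with this edge is linear along it, so $f(X)+f(X')=2\cosh(\lambda/2)f(M)$. By
\eqref{eq:harnack} we get $\cosh(\lambda/2)\le\ee^{\operatorname{diam}K}$. Now fix
$\T_0\in\mathfrak T$. A geodesic passing close to a cone point subtends an angle
less than $\pi$ there. So the segments, having bounded length, cross the edges of
$\T_0$ a bounded number of times. The end pieces do not cross them. Since an edge
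is determined by its sequence of crossings, the lemma follows.
\end{proof}

For $\T\in\mathfrak T$ and $f\in\RR^V_{>0}$ let $f_\T$ be the extension of $f$
which is linear over the triangles of $\T$. At a non-contact edge $ij$ the flat
structure gives a relation $\alpha_kv_k+\alpha_lv_l=\alpha_iv_i+\alpha_jv_j$ with
$\alpha_k,\alpha_l>0$. The function $f_\T$ is concave across $ij$ if and only if
\begin{equation}\label{eq:edge}
 \alpha_kf_k+\alpha_lf_l\le\alpha_if_i+\alpha_jf_j .
\end{equation}
Let $\C_\T\subset\RR^V_{>0}$ be the convex cone defined by these inequalities.

\begin{lemma}[no degenerate triangles]\label{lem:cone}
The members with triangulation $\T$ are exactly the $f_\T$ with $f\in\C_\T$.
\end{lemma}
\begin{proof}
Members with triangulation $\T$ satisfy \eqref{eq:edge}. Conversely, move along
the segment from one of them to a given $f\in\C_\T$. As long as the function is
admissible, $\T$ is weighted Delaunay by Lemmas~\ref{lem:hinge} and
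\ref{lem:contact}. The Gram matrices of the triangles stay bounded, hence so do
$q$ and the edge-lengths. By Lem.~\ref{lem:q}~(iii) the $\rho_t$ are bounded
above. If $\rho_t>0$, then the Gram determinant \eqref{eq:det} stays away from
zero, and therefore so does the area of $t$. So $t$ does not degenerate, and the
function acquires no zero on $J_t$. If $\rho_t\le0$, then $J_t\subset\hat t$ by
Remark~\ref{rem:automatic}. Thus admissibility is never lost.
\end{proof}

We call a non-contact edge \emph{blocked} if $\min\{\alpha_i,\alpha_j\}\le0$ or
if it is the inner edge of a self-folded triangle. All other non-contact edges
can be flipped.

\begin{lemma}[blocked edges]\label{lem:blocked}
For a blocked edge, either \eqref{eq:edge} holds strictly on all of
$\RR^V_{>0}$, or it has the form
\begin{equation}\label{eq:blocked}
 f_i\ge\sum\nolimits_m a_mf_m,\qquad a_m\ge0,
\end{equation}
with an imaginary vertex $i$. In the second case every member satisfies
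\eqref{eq:blocked}, and $i$ is reflex for each member in $\C_\T$ for which the
edge is flat.
\end{lemma}
\begin{proof}
Suppose that $\alpha_j\le0$. Then $\alpha_i>0$, because $\C_\T\ne\emptyset$. So
$v_i=a_jv_j+a_kv_k+a_lv_l$ as in Lem.~\ref{lem:quad}, which gives
\eqref{eq:blocked} for all members. Pairing with $v_i$ yields
$w_i=a_jG_{ij}+a_kG_{ik}+a_lG_{il}\le0$. So $i$ is not real. Then $G_{ik}<0$, and
hence $w_i<0$. If the edge is flat, then the euclidean quadrilateral has an angle
of at least $\pi$ at $i$.

Now let $i$ be the inner vertex of a self-folded triangle, so that $j,k,l$ are
the same vertex of $S$. By symmetry we may take $\alpha_k=\alpha_l=1$. Pairing the
relation with $v_i$ shows that
\[
 v_k+v_l-2v_j=\alpha_i\Big(v_i-\frac{w_i}{G_{ij}}\,v_j\Big).
\]
Pairing this with $v_j$ gives $-Q(v_k-v_j)=\alpha_i(G_{ij}^2-w_iw_j)/G_{ij}$, so
$\alpha_i>0$. Hence \eqref{eq:edge} reads $f_i\ge(w_i/G_{ij})f_j$. This holds
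strictly if $w_i\ge0$. If $w_i<0$, then $\beta_i<\pi$, since there is only one
corner at $i$. By Lem.~\ref{lem:link}~(i), every member has non-positive
derivatives at $i$ on $\Sigma_R$. Being concave along $ij$, it is bounded there by
$f_i\ip{\cdot}{v_i}/w_i$. At $v_j$ this is the required inequality. If the edge is
flat, then $\delta'$ has no jumps at all.
\end{proof}

\begin{proposition}[the space of heights]\label{prop:space}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item The set $\C\subset\RR_{>0}^V$ is defined by the finitely many inequalities
\eqref{eq:blocked}, taken over all $\T\in\mathfrak T$. Hence $\C$ is convex, and
$\mathcal P$ is closed and convex.
\item If $h\in\mathcal P$ and $B\subset V$ contains all reflex vertices of $h$,
then $h+s\mathbf 1_B\in\mathcal P$ for small $s>0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $f\in\C$, and let $f'\in\RR_{>0}^V$ be close to $f$. Suppose that $f'$
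satisfies \eqref{eq:blocked} for every flat blocked edge of every triangulation of
$f$. We claim that $f'\in\C$. Among the finitely many triangulations of $f$ choose
$\T$ such that $f'_\T$ is maximal in the pointwise order. Assume that
\eqref{eq:edge} fails for $f'$ at some edge of $\T$. As $f'$ is close to $f$, this
edge is flat for $f$, and so it is not blocked. Flipping it gives another
triangulation of $f$ and increases $f'_\T$, a contradiction. So $f'\in\C_\T$, and
Lem.~\ref{lem:cone} proves the claim.

Let $\mathcal K$ be the convex set defined by all inequalities
\eqref{eq:blocked}. It contains $\C$ by Lem.~\ref{lem:blocked}. The set
$\C=\bigcup\C_\T$ is closed in $\mathcal K$ by Lem.~\ref{lem:finite}, and it is
open in $\mathcal K$ by the claim. Hence $\C=\mathcal K$. In terms of heights,
\eqref{eq:blocked} is the convex condition $h_i\ge\log\sum a_m\ee^{h_m}$.

For (ii) apply the claim to $f'=\ee^{s\mathbf 1_B}f$. A flat blocked edge has
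$i\in B$, so $f'_i=\ee^s\sum a_mf_m\ge\sum a_mf'_m$.
\end{proof}

\subsection{The variational principle}

\begin{proposition}[the functional]\label{prop:H}
Let $\Theta$ satisfy \eqref{eq:GB}. There is a continuous concave function
$\HE_\Theta$ on $\mathcal P$ with
\begin{equation}\label{eq:dH}
 \dd\HE_\Theta=\sum_{i\in V}(\Theta_i-\theta_i)\,\dd h_i .
\end{equation}
It is invariant under adding constants to $h$.
\end{proposition}
\begin{proof}
The $1$-form in \eqref{eq:dH} is continuous on $\C$. Computed with a fixed $\T$,
it extends smoothly to a neighbourhood of $\C_\T$, and it is closed there by
\eqref{eq:var}. The cones $\C_\T$ cut each triangle in the convex set $\C$ into
finitely many convex polygons. So the integral over its boundary vanishes, and a
primitive exists. A segment $h+s\eta$ in $\mathcal P$ splits into finitely many
intervals with a fixed triangulation, since \eqref{eq:edge} is analytic in $s$. On
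each of them \eqref{eq:var} gives
\[
 \frac{\dd^2\HE_\Theta}{\dd s^2}
 =-\sum_{ij}\frac{d_{ij}^k+d_{ij}^l}{\ell_{ij}}\,(\eta_i-\eta_j)^2\le0 .
\]
As the first derivative is continuous, $\HE_\Theta$ is concave. The invariance
follows from $\theta(V)=\Theta(V)$.
\end{proof}

For hyperideal decorations $\HE_\Theta$ is, up to a constant, the discrete
Hilbert--Einstein functional of \cite{BL}. The proof of the main theorem uses two
more lemmas on the sums $\theta(A)$, which we defer to Sec.~\ref{sec:sums}.

\begin{proof}[Proof of Thm.~\ref{thm:main} (uniqueness and variational principle)]
Uniqueness follows from Thm.~\ref{thm:rigid}, because $S\setminus Z$ is
connected. The claims about $\mathcal P$ follow from Prop.~\ref{prop:space}. A
realization is a critical point of the concave function $\HE_\Theta$, hence a
maximum point.

Conversely, assume \eqref{eq:local} and let $h$ be a maximum point. By
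Lem.~\ref{lem:link}~(iii), a reflex vertex has $\theta_i\le\beta_i\le\Theta_i$.
So Prop.~\ref{prop:space}~(ii) applies to $B=\{i:\theta_i\le\Theta_i\}$.
Maximality gives $\sum_{i\in B}(\Theta_i-\theta_i)\le0$. Thus
$\theta_i\ge\Theta_i$ for all $i\in V$, and \eqref{eq:GB} forces $\theta=\Theta$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:main} (existence)]
The necessity follows from Lem.~\ref{lem:link}~(ii) and Lem.~\ref{lem:lower}.
Now assume \eqref{eq:local} and \eqref{eq:global}. We have to show that
$\HE_\Theta$ attains its supremum. Otherwise the closed convex set
\[
 \Big\{h\in\mathcal P:\ \sum h_i=0,\ \HE_\Theta(h)\ge\HE_\Theta(0)\Big\}
\]
is unbounded, so it contains a ray $\{s\eta:s\ge0\}$. Let $y_1<\dots<y_N$, with
$N\ge2$, be the values of $\eta$, and put $A_m=\{i:\eta_i\le y_m\}$. Then
\[
 \frac{\dd}{\dd s}\HE_\Theta(s\eta)
 =\sum_{m<N}(y_{m+1}-y_m)\big(\theta(A_m)-\Theta(A_m)\big).
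\]
By Lem.~\ref{lem:limit} and \eqref{eq:global}, this has a negative limit as
$s\to\infty$. So $\HE_\Theta(s\eta)\to-\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{cor:cusp}]
Given a triangle with imaginary vertices, join the points $(p_i,\sqrt{-w_i})$ of
the upper half-space to $\infty$. This gives a semi-ideal pyramid whose base lies
on the hemisphere over the face-circle, and every triangular semi-ideal pyramid
arises in this way. Two adjacent pyramids meet convexly if and only if their
common edge is Delaunay. So convex cusps with particles correspond to decorated
metrics, up to scale, with only imaginary vertices. The boundary is $\Sigma_R$ for
the only region $R$, and $\kappa_i=2\pi-\theta_i$. By \cite[Thm.~A]{FI} the given
torus bounds at least one such cusp. Apply Thm.~\ref{thm:main} to it, noting that
\eqref{eq:global} is void. The necessity is Lem.~\ref{lem:link}~(ii).
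\end{proof}

\subsection{Angle sums over sets of vertices}\label{sec:sums}

Let $\theta_R(A)$ be the sum of the angles at those corners in $R$ which belong
to vertices of $A$. If $V_R\subset A$, then $\theta_R(A)=\pi n_R=b_R(A)$. For
trivial regions the next two lemmas go back to \textsc{Thurston} \cite{Th}.

\begin{lemma}[lower bound]\label{lem:lower}
Suppose that a member has $\theta_i\ge\beta_i$ at all imaginary vertices. Then
$\theta(A)>b(A)$ for each $A\subsetneq V$ containing a real or ideal vertex.
\end{lemma}
\begin{proof}
Let $V_R\not\subset A$. We show that $\theta_R(A)\ge b_R(A)$, with strict
inequality if $A\cap V_R$ contains a real or ideal vertex. This suffices, because
the strict case occurs for some $R$. That is clear if no region has all its
vertices in $A$. Otherwise such a region shares a contact edge with a region $R$
which has $V_R\not\subset A$.

For a contact edge $e=ij$ let $\psi_{ij}\in[0,\pi/2)$ be the angle at $p_i$
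between $e$ and a common point of the two circles. Then
\[
 \psi_{ij}+\psi_{ji}=\Phi_e,\qquad\cos\psi_{ij}=\delta_{ij}/r_i,\qquad
 \tan\psi_{ij}=\sqrt{-\rho_e}/\delta_{ij}.
\]
First let $R=ijk$ be trivial. Only the case $i,j\in A$, $k\notin A$ needs an
argument. Since $G_{jk}\le0\le G_{ij}G_{ik}/w_i$, we have
\[
 \cos\theta^i_{jk}=\frac{w_i-G_{ij}-G_{ik}+G_{jk}}{\ell_{ij}\ell_{ik}}
 \le\cos\psi_{ij}\cos\psi_{ik}.
\]
So $\theta^i_{jk}\ge\psi_{ij}$, and equality requires $\Phi_{ik}=0$ and
$\Phi_{jk}=\pi/2$. The same holds with $i$ and $j$ exchanged, and the two equality
cases exclude each other. Hence $\theta_R(A)>\Phi_{ij}$.

Now let $R$ be non-trivial. At a real vertex $i$, sum \eqref{eq:arctan} over the
corners in $R$. The two terms of a non-contact edge have a non-negative sum. A
side $e=ij$ of $R$ contributes more than $\psi_{ij}$, because $d\ge0$ and
$d^2=\rho_t-\rho_e>-\rho_e$. So the angle of $R$ at $i$ exceeds the sum of these
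$\psi_{ij}$. If there are no sides at $i$, and at ideal vertices, we simply use
that the angle is positive. An imaginary vertex contributes at least $\beta_i$.
Summing over $A\cap V_R$ completes the proof.
\end{proof}

\begin{lemma}[limits of angle sums]\label{lem:limit}
Let $\emptyset\ne A\subsetneq V$. Consider a sequence of members along which
$f_i/f_j\to0$ for all $i\in A$ and $j\notin A$. Then $A$ contains a real or ideal
vertex, and $\theta(A)\to b(A)$.
\end{lemma}
\begin{proof}
By Lem.~\ref{lem:finite} we may assume that the members have a common
triangulation. Let $R$ be non-trivial with $V_R\not\subset A$. Fix $Y\in\Sigma_R$
inside a triangle with a vertex $j\notin A$. Then $f(Y)\ge cf_j$ for some $c>0$.
By \eqref{eq:harnack}, $f(X)/\max_Af\to\infty$ for each fixed $X\in\Sigma_R$.
Therefore $A\cap V_R$ contains no imaginary vertex, and no non-contact edge in $R$
has both ends in $A$. Both statements also hold for trivial regions. If $A$
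consisted of imaginary vertices, then the region of one of them would thus have
$V_R\subset A$. It would have no sides, so $V_R=V$, which is impossible.

Consider a triangle $ijk$ in a region with $V_R\not\subset A$. By the above, at
most two of its corners lie in $A$. If $i,j\in A$, then $ij$ is a contact edge.
The sides at $k$ have the directions $v_i-(f_i/f_k)v_k\to v_i$ and
$v_j-(f_j/f_k)v_k\to v_j$. So the angle at $k$ tends to $\pi-\Phi_{ij}$, and the
sum of the other two tends to $\Phi_{ij}$.

If only $i$ lies in $A$, then the triangle is similar to the one with vertices
$v_i$, $(f_i/f_j)v_j$ and $(f_i/f_k)v_k$. Let $\varepsilon\to0$ be the larger of
the two quotients. The side opposite to $i$ has length $O(\varepsilon)$. Either
$w_i>0$, or $w_i=0$ and $G_{ij},G_{ik}<0$. In both cases another side has length
at least $c\sqrt\varepsilon$. So the angle at $i$ tends to $0$. Altogether,
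$\theta_R(A)\to b_R(A)$.
\end{proof}

\section{Sharpness of the hypotheses}

All our examples rest on one obstruction, which holds for arbitrary decorations.

\begin{lemma}\label{lem:obstruction}
Suppose that a member $f$ has a flat hinge in $U^\pm$ whose quadrilateral has an
angle of at least $\pi$ at the vertex $1$, and that its other three corners belong
to vertices different from $1$. Then no member $\tilde f$ satisfies
$\pm(\tilde\theta_j-\theta_j)>0$ for all $j\ne1$.
\end{lemma}
\begin{proof}
Rescale such a member so that $\pm(\tilde f-f)\ge0$ on $V$, with equality
somewhere. By Prop.~\ref{prop:max}, equality can hold only at $1$. As the hinge is
flat, $f$ satisfies the inequality of Lem.~\ref{lem:quad} with equality. So
$\tilde f$ violates it.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:sharp}]
Let $\alpha\in(\pi/2,\pi)$ and $\omega\neq0$. Consider the triangle with
\[
 p_1=(0,0),\quad p_2=(1,0),\quad p_3=(\cos\alpha,\sin\alpha),\qquad
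 w_1=\omega,\quad w_2=w_3=1+\omega .
\]
Here $Q_t=x^2+y^2+\omega z^2$ and $c_t=p_1$. Double the triangle, and take the
$n$-fold cyclic cover branched over the vertices $1$ and $2$. The triangulation is
weighted Delaunay, and the edges at $1$ are flat. So Lem.~\ref{lem:obstruction}
applies, with the sign of $-\omega$.

Change all triangles by $f=z+\tau x$, where $\tau$ is small and $\omega\tau>0$. The
new metric is $(1+\omega\tau^2)\,\dd x^2+\dd y^2$. The new face-center
$(\omega\tau/(1+\omega\tau^2),0)$ lies on the side $12$, so we obtain a member. Its
angle $\alpha'$ at $p_1$ satisfies
\[
 \cot\alpha'=\sqrt{1+\omega\tau^2}\,\cot\alpha .
\]
Hence $\alpha'-\alpha$ has the sign of $\omega$. Exchanging the roles of $p_2$ and
$p_3$ gives a second member. The mean of the two vectors of cone-angles
corresponds to the triangle with angles
$\alpha',\frac{\pi-\alpha'}2,\frac{\pi-\alpha'}2$. By Lem.~\ref{lem:obstruction}
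it is not realizable.

For (i) take $\omega=-1$. Then $\beta_1=2n\alpha$, and these values exhaust the
complement of $\Lambda$ in $\RR_{>0}$. For (ii) take $n=1$ and a small $\omega>0$.
The intersection angles satisfy
$\cos\Phi_{12}=\cos\Phi_{13}=-\sqrt{\omega/(1+\omega)}$ and $\Phi_{23}<\pi/2$.

For (iii) choose $n$ such that $\mu=(\beta-\pi)/n<\pi/2$. In the euclidean cone of
angle $\beta$ with apex $1$, draw unit spokes at the angles $0$, $\pi/2$ and
$\pi+k\mu$ for $0\le k<n$. Join the ends of consecutive spokes and double the
resulting disk. Put $w=-1$ at the two apices and $w=0$ on the rim. Then the spokes
are flat, the rim edges have $d+d'>0$, and both apices have hyperbolic angle
$\beta$.

Let $\sigma=\sin(k\pi/n)$ at the end of the spoke $\pi+k\mu$, and $\sigma=0$ at all
other vertices. Consider $f=1-s\sigma$ for small $s>0$. Since $\mu>\pi/n$, we have
\[
 \sin\tfrac{(k-1)\pi}n+\sin\tfrac{(k+1)\pi}n>2\cos\mu\,\sin\tfrac{k\pi}n
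 \qquad(0<k<n).
\]
So $f$ has concave creases along these spokes. It is also concave across the
spokes at $0$ and $\pi$, and the spoke at $\pi/2$ stays flat. Hence $f$ is a member
to which Lem.~\ref{lem:obstruction} applies. On the spokes $\zeta=s\sigma$, so
\eqref{eq:link} shows that the cone-angles at both apices exceed $\beta$. Decrease
$\theta_1$ slightly and distribute the difference over all other vertices. The
resulting $\Theta$ is not realizable. It satisfies \eqref{eq:GB} and
$\Theta_i>\beta_i$ for all $i$. As there are no contact edges, it also satisfies
\eqref{eq:global}.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Ak} H.~Akiyoshi. Finiteness of polyhedral decompositions of cusped
hyperbolic manifolds obtained by the Epstein--Penner's method.
\emph{Proc. Amer. Math. Soc.} 129, 2001.
\bibitem{BI} A.~I.~Bobenko and I.~Izmestiev. Alexandrov's theorem, weighted
Delaunay triangulations, and mixed volumes. \emph{Ann. Inst. Fourier} 58, 2008.
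\bibitem{BL} A.~I.~Bobenko and C.~O.~R.~Lutz. Decorated discrete conformal maps
and convex polyhedral cusps. arXiv:2305.10988.
\bibitem{BL2} A.~I.~Bobenko and C.~O.~R.~Lutz. Decorated discrete conformal
equivalence in non-Euclidean geometries. arXiv:2310.17529.
\bibitem{BPS} A.~I.~Bobenko, U.~Pinkall, and B.~Springborn. Discrete conformal
maps and ideal hyperbolic polyhedra. \emph{Geom. Topol.} 19, 2015.
\bibitem{BS} P.~L.~Bowers and K.~Stephenson. Uniformizing dessins and Bely\u{\i}
maps via circle packing. \emph{Mem. Amer. Math. Soc.} 170, 2004.
\bibitem{CL} B.~Chow and F.~Luo. Combinatorial Ricci flows on surfaces.
\emph{J. Differential Geom.} 63, 2003.
\bibitem{FI} F.~Fillastre and I.~Izmestiev. Hyperbolic cusps with convex
polyhedral boundary. \emph{Geom. Topol.} 13, 2009. Numbering as in
arXiv:0708.2666.
\bibitem{FI2} F.~Fillastre and I.~Izmestiev. Gauss images of hyperbolic cusps
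with convex polyhedral boundary. \emph{Trans. Amer. Math. Soc.} 363, 2011.
\bibitem{GHZ} H.~Ge, B.~Hua, and Z.~Zhou. Circle patterns on surfaces of finite
topological type. arXiv:1909.03419.
\bibitem{GJ} H.~Ge and W.~Jiang. On the deformation of inversive distance circle
packings. arXiv:1604.08317.
\bibitem{Gl} D.~Glickenstein. Discrete conformal variations and scalar curvature
on piecewise flat two- and three-dimensional manifolds.
\emph{J. Differential Geom.} 87, 2011.
\bibitem{GLSW} X.~Gu, F.~Luo, J.~Sun, and T.~Wu. A discrete uniformization theorem
for polyhedral surfaces. \emph{J. Differential Geom.} 109, 2018.
\bibitem{Luo} F.~Luo. Combinatorial Yamabe flow on surfaces.
\emph{Commun. Contemp. Math.} 6, 2004.
\bibitem{LSW} F.~Luo, J.~Sun, and T.~Wu. Discrete conformal geometry of polyhedral
surfaces and its convergence. arXiv:2009.12706.
\bibitem{LXZ} Y.~Luo, X.~Xu, and C.~Zheng. Maximal principles in discrete
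conformal geometry with application to the rigidity of infinite triangulations.
arXiv:2208.04502.
\bibitem{Lutz} C.~O.~R.~Lutz. Canonical tessellations of decorated hyperbolic
surfaces. \emph{Geom. Dedicata} 217, 2023.
\bibitem{Th} W.~P.~Thurston. \emph{The geometry and topology of three-manifolds},
Chapter~13. Lecture notes, Princeton University.
\bibitem{Xu} X.~Xu. Rigidity of discrete conformal structures on surfaces.
arXiv:2103.05272.
\bibitem{Zhou} Z.~Zhou. Tame the flexibility of circle patterns. arXiv:1805.08354.
\bibitem{Zhu} X.~Zhu. The existence of inversive distance circle packing on
polyhedral surface. arXiv:2311.01272.
\end{thebibliography}

\end{document}
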